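\documentclass[preprint]{elsarticle}
\usepackage{proof,amsmath,amsthm,amssymb}

\newcommand{\imp}{\multimap}
\newcommand{\One}{\mathbf{1}}
\newcommand{\ILL}{\mathbf{ILL}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Conv}{\mathcal{K}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\begin{frontmatter}

\title{Convex Models and Decision Problems for Some Extensions of the
Commutative Lambek Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study extensions of the commutative Lambek calculus with additives, that is,
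of intuitionistic linear logic without exponentials, by structural axioms.
Among axioms in one variable, decidability of the consequence relation has
remained open for one family, $x^n \le x^m \vee \One$. We settle this family:
consequence is decidable if $n>m$ and undecidable if $n<m$. In the second case,
which includes $x \le x^2 \vee \One$, even derivability without hypotheses is
undecidable. This is an instance of a general theorem. Every non-trivial
structural axiom which is true in the ordered group of integers yields an
undecidable logic, already in the language of implication and additive
conjunction. So does every logic between such a system and the theory of convex
subsets of $\RR^{13}$ under Minkowski operations. For $n>m$, we prove that the
sets of derivable antecedents are semilinear. As a corollary, we obtain the
complete list of one-variable structural axioms with a decidable consequence
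relation.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The commutative Lambek calculus~\cite{Benthem} is the variant of Lambek's
calculus~\cite{Lambek} in which the order of assumptions is irrelevant, while
their number still matters. With additive connectives and the unit it becomes
intuitionistic linear logic without exponentials. We denote this system by
$\ILL$; in the algebraic literature it goes under the name $\mathbf{FL}_e$.

Formulae are built from variables and the constant $\One$ by $\cdot$, $\imp$,
$\wedge$, and $\vee$. A sequent $\Gamma \vdash C$ consists of a finite multiset
of formulae $\Gamma$ and a formula $C$. The axioms are $A \vdash A$ and
$\vdash \One$, and the rules are the following:
$$
\infer{\Gamma,\Pi,A\imp B \vdash C}{\Pi \vdash A & \Gamma,B \vdash C}
\qquad
\infer{\Gamma \vdash A \imp B}{\Gamma, A \vdash B}
\qquad
\infer{\Gamma, A\cdot B \vdash C}{\Gamma,A,B \vdash C}
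\qquad
\infer{\Gamma,\Pi \vdash A\cdot B}{\Gamma \vdash A & \Pi \vdash B}
$$
$$
\infer{\Gamma, A_1\wedge A_2 \vdash C}{\Gamma,A_i \vdash C}
\qquad
\infer{\Gamma \vdash A\wedge B}{\Gamma \vdash A & \Gamma \vdash B}
\qquad
\infer{\Gamma, A\vee B \vdash C}{\Gamma,A \vdash C & \Gamma,B \vdash C}
$$
$$
\infer{\Gamma \vdash A_1\vee A_2}{\Gamma \vdash A_i}
\qquad
\infer{\Gamma,\One \vdash C}{\Gamma \vdash C}
\qquad
\infer[Cut]{\Gamma,\Pi \vdash C}{\Pi \vdash A & \Gamma,A \vdash C}
$$

The models of $\ILL$ are {\em commutative residuated lattices.} These are
lattices which carry a commutative monoid $(\cdot,\One)$ and an operation $\imp$
such that $ab \le c$ if and only if $b \le a \imp c$. In such an algebra the
product is monotone and distributes over $\vee$. A sequent
$A_1,\ldots,A_k \vdash B$ is true under an interpretation $w$ if
$w(A_1)\cdots w(A_k) \le w(B)$.

A {\em structural axiom} is an inequality
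\begin{equation}\label{axiom}
x^{f} \le x^{g_1} \vee \ldots \vee x^{g_r},
\end{equation}
where $r \ge 1$, the exponents $f,g_1,\ldots,g_r$ belong to $\NN^k$, and
$x^f = x_1^{f(1)}\cdots x_k^{f(k)}$. (The set $\NN$ contains $0$, and the empty
product is $\One$.) The axiom is {\em trivial} if $f$ is one of the $g_i$. Any
equation in the language of $\cdot,\vee,\One$ amounts to finitely many
structural axioms. For an axiom $\Ax$, the system $\ILL+\Ax$ is obtained by
adding all substitution instances of $\Ax$, with $\le$ read as $\vdash$. It is
sound and complete for the commutative residuated lattices which
satisfy~$\Ax$~\cite{GJKO}.

Each system has two decision problems. The {\em derivability problem} asks
whether a sequent is derivable. The {\em consequence problem} asks whether it is
derivable from a given finite set of sequents, which are used as extra axioms
without substitution. Algebraically, these are the equational and the
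quasi-equational theory of the corresponding variety. For $\ILL$ itself the
first problem is decidable and the second one is not~\cite{LMSS}.

The basic examples of structural axioms are those in one variable:
$$
x^n \le \bigvee_{j \in J} x^j, \eqno{\Ax(n,J)}
$$
where $n \ge 1$ and $J \subseteq \NN$ is a finite non-empty set with
$n \notin J$. They include weakening $x \le \One$, contraction $x \le x^2$, and
mingle $x^2 \le x$. The following is known about $\ILL+\Ax(n,J)$.
\begin{itemize}
\item If $J$ is a singleton, then consequence is decidable. This is due to Blok
and van Alten~\cite{BvA} and van Alten~\cite{vanAlten}.
\item If $J$ contains at least two positive numbers, then consequence is
undecidable. If, moreover, $\min J > n$, then so is derivability. Both results
are due to Galatos and St.~John~\cite{GS}.
\end{itemize}
This leaves the axioms
$$
x^n \le x^m \vee \One \qquad (n,m \ge 1,\ n \ne m).
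$$
They belong to the so-called spinal equations, to which the encoding
of~\cite{GS} does not apply. Galatos, Greati, Ramanayake, and
St.~John~\cite{GGRS} record their consequence problem as open; the case $n>m$ is
Open Problem~12 there. The simplest instance with $n<m$, namely
$x \le x^2 \vee \One$, is contraction with one extra premise:
\begin{equation}\label{rule}
\infer{\Gamma,\Delta \vdash C}{\Gamma \vdash C & \Gamma,\Delta,\Delta \vdash C}
\end{equation}

We solve the problem for all $n$ and $m$, and the answer depends on which of
them is greater. Section~\ref{S:undec} proves that for $n<m$ already
derivability is undecidable. The proof covers all non-trivial structural axioms,
in any number of variables, which are true in the integers.
Section~\ref{S:dec} proves that for $n>m$ consequence is decidable.

Our starting point is the undecidability proof of Kanovich, Kuznetsov, and
Scedrov~\cite{KKS} for language models of the Lambek calculus with the unit.
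They pack a whole program into one additive conjunction $G$. Although there is
no exponential in their language, the formula $\One \wedge G$ can be moved and
doubled in the intended models, so one copy of it serves a computation of any
length. Computations are translated into derivations in a weak calculus, and the
converse is obtained from one concrete model. This makes every logic in between
undecidable. We carry this method over to a setting where doubling is unsound in
general, but is available for one suitably chosen succedent. The role of
languages is taken by convex sets.

\section{Undecidability with Convex Axioms}\label{S:undec}

\subsection{Convex Models}

View multisets of formulae as vectors. Then the antecedent in the conclusion
of~(\ref{rule}) is the midpoint of the antecedents of the premises. This
suggests the following notion.

\begin{definition}
The axiom~(\ref{axiom}) is {\em convex} if $f$ belongs to the convex hull of
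$g_1,\ldots,g_r$.
\end{definition}

By the separation theorem, an axiom is convex exactly when it is true in $\ZZ$,
with addition for $\cdot$ and maximum for $\vee$ (cf.\ the
$\mathbf{Z}$-equations of~\cite{GGRS}). In particular, $\Ax(n,J)$ is convex if
and only if $\min J < n < \max J$.

\begin{proposition}\label{P:onevar}
Every non-trivial convex axiom has a substitution instance of the form
$\Ax(n,J)$, with $n \ge 1$ and $n \notin J$.
\end{proposition}

\begin{proof}
Take an integer $B$ greater than all exponents in~(\ref{axiom}) and substitute
$x^{B^{i-1}}$ for $x_i$. Distinct vectors of exponents become distinct numbers.
Thus the image $n$ of $f$ is not in the set $J$ of images of the $g_i$. By
convexity, $n > \min J \ge 0$.
\end{proof}

Let $\Conv_d$ be the set of all convex subsets of $\RR^d$, including the empty
one, ordered by inclusion. Here $X \wedge Y$ is the intersection and $X \vee Y$
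is the convex hull of the union. Put
$$
\One = \{0\}, \qquad X \cdot Y = \{u+v \mid u \in X, v \in Y\}, \qquad
X \imp Y = \{ v \mid v + X \subseteq Y\}.
$$
The last set is an intersection of translates of $Y$, so it is convex. Thus
$\Conv_d$ is a commutative residuated lattice. We write $\Th(\Conv_d)$ for the
set of sequents which are true under all interpretations in $\Conv_d$.

\begin{proposition}\label{P:sound}
The algebra $\Conv_d$ satisfies all convex axioms.
\end{proposition}

\begin{proof}
Let $f = \sum_j \theta_j g_j$, where $\sum_j \theta_j = 1$ and the sum is
restricted to those $j$ for which $\theta_j>0$. For these $j$ we have $g_j(i)=0$
whenever $f(i)=0$. Interpret $x_i$ by a convex set $X_i$. By convexity, a point
of $X^f$ has the form $v=\sum_i f(i) v_i$, where $i$ ranges over the indices
with $f(i)>0$ and $v_i \in X_i$. Then $v$ is a convex combination, with
coefficients $\theta_j$, of the points $\sum_i g_j(i) v_i \in X^{g_j}$.
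\end{proof}

\subsection{The Systems $\ILL+\Ax$ and Their Undecidability}

The main result of this section concerns an entire interval of logics.

\begin{theorem}\label{Th:undec}
Let $\Ax$ be a non-trivial convex axiom and let $d \ge 13$. Let
$\Lc \subseteq \Th(\Conv_d)$ be any set which contains all sequents derivable in
$\ILL+\Ax$. Then $\Lc$ is $\Sigma^0_1$-hard. This remains true if $\Lc$ is
restricted to sequents in the language of $\imp,\wedge$.
\end{theorem}

By Proposition~\ref{P:sound}, the theorem applies to $\ILL+\Ax$ itself, and
to its extensions by arbitrary sets of further convex axioms.

\begin{corollary}\label{Cor:undec}
If $\min J<n<\max J$, then derivability in $\ILL+\Ax(n,J)$ is
$\Sigma^0_1$-complete. In particular, this holds for $x^n \le x^m \vee \One$
with $1 \le n<m$.
\end{corollary}

Two obstacles have to be overcome. First, a convex axiom creates spurious
configurations, namely averages of genuine ones, so a counter machine may accept
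an input for a wrong reason. We therefore use a machine whose correctness rests
on a linear inequality, since this survives averaging. Second, a convex axiom
does not allow us to copy the program freely. This is dealt with in
Lemma~\ref{Lm:double}.

Several ingredients are borrowed. Zero tests by additive branching come from
Lincoln et al.~\cite{LMSS}, and the semantic proof of the backward direction
follows Lafont~\cite{Lafont} and~\cite{KKS}. Contraction and its relatives are
used as substitutes for the exponential in~\cite{CH,GS}. The linearisation of
Post's problem below is familiar from probabilistic automata~\cite{BC}, and
Monniaux~\cite{Monniaux} uses a quadratic quantity to protect a computation
against convex hulls.

Consider an instance $(U_1,V_1),\ldots,(U_l,V_l)$ of the Post correspondence
problem over the alphabet $\{1,2\}$. A solution is a non-empty sequence
$\iota = i_1 \ldots i_t$ with $U_{i_1}\ldots U_{i_t} = V_{i_1}\ldots V_{i_t}$.
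Existence of a solution is $\Sigma^0_1$-complete~\cite{Post}. For any sequence
$\iota$, read these two words as ternary numerals $\alpha$ and $\beta$. The
words coincide if and only if $\alpha=\beta$. Put
$$
\xi(\iota) = (1,\alpha,\beta,\alpha^2,\alpha\beta,\beta^2) \in \NN^6.
$$
Let $e_1,\ldots,e_6$ be the standard basis, so that the empty sequence gives
$e_1$. Appending an index $i$ changes each of $\alpha$ and $\beta$ by an affine
map with coefficients in $\NN$. Hence $\xi(\iota i) = T_i\,\xi(\iota)$ for a
$6 \times 6$ matrix $T_i$ over $\NN$, which is computable from $(U_i,V_i)$.

Our machine $\Mf$ has states $s,z,z',a,f,b_1,\ldots,b_l$ and twelve counters.
A configuration is a pair $(q,\gamma)$, where $q$ is a state and
$\gamma = (u,v) \in \NN^6\times\NN^6$. Instructions are of two kinds. A
{\em move} $q[\rho] \to q'[\rho']$ produces $(q',\gamma+\rho')$ from
$(q,\gamma+\rho)$, for any $\gamma \in \NN^{12}$; we omit $[0]$. A {\em test}
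$q_1,q_2 \to q'$ produces $(q',\gamma)$ from the two configurations
$(q_1,\gamma)$ and $(q_2,\gamma)$. A configuration is {\em reachable} if it can
be produced from $(s,0)$ in finitely many steps. The instructions are listed
below, with $1 \le i \le l$ and $1 \le r \le 6$.
\begin{center}
\begin{tabular}{l|l}
{\em Purpose} & {\em Instructions} \\ \hline
start & $s \to s$, \quad $s \to z$, \quad $s \to z'$, \quad
        $s \to b_i[e_1,0]$ \\
patterns for tests & $z \to z[0,e_r]$, \quad $z' \to z'[e_r,0]$ \\
apply $T_i$ & $b_i[e_r,0] \to b_i[0,T_ie_r]$, \quad $b_i,z \to a$ \\
copy back & $a[0,e_r] \to a[e_r,0]$, \quad $a,z' \to b_i$ \\
compare & $a \to f$, \quad $f[e_4+e_5+e_6,0] \to f$, \\
 & $f[e_1,0] \to f$, \quad $f[e_2,0] \to f$, \quad $f[e_3,0] \to f$
\end{tabular}
\end{center}

Take a variable for each state, variables $p_1,\ldots,p_{12}$ for the counters,
and two more variables $c$ and $h$. For $\rho \in \NN^{12}$, let
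$p^\rho \imp q$ abbreviate the nested implication with conclusion $q$ in which
$p_j$ occurs $\rho(j)$ times as a premise. An instruction $I$ is represented by
the formula
$$
A_I = \begin{cases}
(p^\rho \imp q) \imp (p^{\rho'} \imp q'), &
 \mbox{if $I$ is $q[\rho] \to q'[\rho']$,}\\
(q_1 \wedge q_2) \imp q', & \mbox{if $I$ is $q_1,q_2 \to q'$.}
\end{cases}
$$
Define
\begin{align*}
H &= h \wedge (c \imp s) \wedge ((f \wedge s) \imp c) \wedge \bigwedge_I A_I,\\
G &= (c \imp c) \wedge (h \imp (c \imp c)).
\end{align*}
The formula $H$ is the program. A copy of $G$, in the presence of $c$, may
either vanish or absorb one copy of $H$. Fix an instance $\Ax(n,J)$ of $\Ax$ by
Proposition~\ref{P:onevar}, let $N = 2n(2n+1)$, and consider the sequent
$$
c,\ \underbrace{G,\ldots,G}_{\text{$N$ times}},\
\underbrace{H,\ldots,H}_{\text{$N+1$ times}} \vdash c. \eqno{(*)}
$$

\begin{theorem}\label{Th:forw}
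If the Post instance has a solution, then $(*)$ is derivable in $\ILL+\Ax$.
\end{theorem}

\begin{theorem}\label{Th:back}
If the Post instance has no solution, then $(*) \notin \Th(\Conv_d)$ for all
$d \ge 13$.
\end{theorem}

Together these give Theorem~\ref{Th:undec}: the sequent $(*)$ is computable from
the instance, uses only $\imp$ and $\wedge$, and belongs to $\Lc$ exactly when a
solution exists.

We begin with two lemmas for the forward direction. Until the end of the proof
of Theorem~\ref{Th:forw}, formulae are identified with their values under an
arbitrary interpretation in a commutative residuated lattice satisfying $\Ax$.

\begin{lemma}\label{Lm:run}
If the Post instance has a solution, then $cH^y \le c$ for all sufficiently
large $y$.
\end{lemma}

\begin{proof}
All configurations $(z,(0,v))$ and $(z',(u,0))$ are reachable. So from
$(b_i,(u,0))$ we can pass to $(b_i,(0,T_iu))$, then by the first test to
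$(a,(0,T_iu))$, then to $(a,(T_iu,0))$, and by the second test to
$(b_{i'},(T_iu,0))$ for any $i'$. Starting with $(b_{i_1},(e_1,0))$, we thus
reach $(a,(\xi(\iota),0))$ for every non-empty $\iota$. If $\iota$ is a
solution, then the last three entries of $\xi(\iota)$ are equal, and the moves
of the last group lead to $(f,0)$.

We show by induction that, for every reachable $(q,\gamma)$,
$$
cH^yp^\gamma \le q \quad\mbox{for all sufficiently large $y$.}
$$
For $(s,0)$ this follows from $cH \le s$ and $sH \le s$, which are provided by
the conjuncts $c \imp s$ and $s \imp s$. For a move, let
$cH^yp^{\gamma+\rho} \le q$. Then $cH^yp^\gamma \le p^\rho \imp q$. Since
$H \le A_I$, we get $cH^{y+1}p^\gamma \le p^{\rho'} \imp q'$, that is,
$cH^{y+1}p^{\gamma+\rho'} \le q'$. For a test, both premises hold for all large
$y$. Then $cH^yp^\gamma \le q_1 \wedge q_2$, whence
$cH^{y+1}p^\gamma \le q'$.

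Applied to $(f,0)$ and $(s,0)$, this gives $cH^y \le f \wedge s$ for large $y$.
Hence $cH^{y+1} \le c$.
\end{proof}

For rule~(\ref{rule}) this would already suffice. Indeed, $c \le c$ and
$cH^{2y} \le c$ yield $cH^y \le c$, and repeated halving leads to $cH \le c$.
With an axiom like $x^2 \le x \vee x^3$, however, the lower premises are not
trivially true. The copies of $G$ are there to make them available.

\begin{lemma}[Doubling]\label{Lm:double}
Let $cG \le c$, $cGH \le c$, and $cH^y \le c$ for all sufficiently large $y$.
Then $cG^NH^{N+1} \le c$.
\end{lemma}

\begin{proof}
Consider the set
$$
Z = \{ (k,y) \in \NN^2 \mid cG^{2nk}H^y \not\le c \}.
$$
By the first two assumptions, $y > 2nk$ for all $(k,y) \in Z$. By the first and
the third, $y$ is bounded on $Z$. Thus $Z$ is finite. We claim that $y > k^2$
throughout $Z$.

If $Z$ is non-empty, choose $(k,y) \in Z$ with the least value of $y-k^2$.
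Suppose that $k \ge n$, and put
$$
x = G^{2n}H^{2k}, \qquad x' = c\,G^{2n(k-n)}H^{y-2nk}.
$$
For $j \in \NN$ and $i = j-n$ we have $x'x^j = c\,G^{2n(k+i)}H^{y+2ki}$. If
$j \in J$, then $i \ne 0$, and
$$
(y+2ki) - (k+i)^2 = y - k^2 - i^2 < y-k^2 .
$$
So $(k+i,y+2ki) \notin Z$, which means $x'x^j \le c$. Now $\Ax(n,J)$ gives
$x'x^n \le \bigvee_{j\in J} x'x^j \le c$, contrary to $(k,y) \in Z$.

Therefore $k<n$, and the least value is $y-k^2 > 2nk-k^2 \ge 0$. This proves the
claim. As $N+1 \le (2n+1)^2$, the pair $(2n+1,N+1)$ is not in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:forw}]
The definition of $G$, together with $H \le h$, gives $cG \le c$ and
$cGH \le c$. By Lemmas~\ref{Lm:run} and~\ref{Lm:double}, $(*)$ is true in every
model of $\ILL+\Ax$. By completeness it is derivable.
\end{proof}

For the backward direction we need an invariant of $\Mf$ which consists of
convex sets of real vectors.

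\begin{lemma}\label{Lm:inv}
If the Post instance has no solution, then there are convex sets
$D_q \subseteq \RR^{12}$ such that $D_s=\{0\}$, $0 \notin D_f$,
$D_q - \rho \subseteq D_{q'} - \rho'$ for every move $q[\rho] \to q'[\rho']$,
and $D_{q_1} \cap D_{q_2} \subseteq D_{q'}$ for every test $q_1,q_2 \to q'$.
\end{lemma}

\begin{proof}
Let $\Omega \subseteq \RR^6$ be the convex hull of the vectors $\xi(\iota)$ with
non-empty $\iota$. Then $T_ie_1 \in \Omega$ and $T_i\Omega \subseteq \Omega$.
The linear function $\ell(u) = u_4 - 2u_5 + u_6$ takes the value
$(\alpha-\beta)^2$ on $\xi(\iota)$. Since there is no solution, $\ell \ge 1$ on
$\Omega$. Define the following sets of pairs $(u,v)$:
\begin{align*}
D_s &= \{0\}, & D_{b_i} &= \{T_iu+v \in \Omega\},\\
D_z &= \{u=0\}, & D_a &= \{u+v \in \Omega\},\\
D_{z'} &= \{v=0\}, & D_f &= \{\ell(u+v) \ge 1\}.
\end{align*}
They are convex, and $0 \notin D_f$. The moves from $s$, $z$, and $z'$ respect
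them; for $s \to b_i[e_1,0]$ this is because $T_ie_1 \in \Omega$. The moves
inside $b_i$, $a$, and $f$ preserve, respectively, $T_iu+v$, $u+v$, and
$\ell(u+v)$. The move $a \to f$ is covered by $\ell \ge 1$ on $\Omega$. A point
of $D_{b_i} \cap D_z$ has $u=0$ and $v \in \Omega$, so it lies in $D_a$. A point
of $D_a \cap D_{z'}$ has $v=0$ and $u \in \Omega$, so $T_iu \in \Omega$ and the
point lies in $D_{b_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:back}]
We work in a subspace $\RR \times \RR^{12}$ of $\RR^d$. Let $\eta=(1,0)$ be the
unit vector of the first factor. Interpret $p_j$ by the singleton of the $j$-th
unit vector of the second factor, and put
$$
w(q) = \RR \times D_q \ \mbox{ for each state $q$}, \qquad
w(h) = \{\eta\}, \qquad w(c) = (-\infty,0] \times \{0\}.
$$
Then $w(p^\rho \imp q) = \RR \times (D_q-\rho)$. Sets of this form are invariant
under translation by $\eta$, so Lemma~\ref{Lm:inv} gives $\eta \in w(A_I)$ for
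all $I$. Next, $\eta + w(c) \subseteq w(s)$, and $w(f \wedge s)$ is empty. Hence
$\eta$ belongs to all conjuncts of $H$, that is, $\eta \in w(H)$. Also
$-\eta + w(c) \subseteq w(c)$ and $-\eta+w(h)+w(c) = w(c)$, so $-\eta \in w(G)$.
The value of the antecedent of $(*)$ therefore contains
$$
0 + N(-\eta) + (N+1)\eta = \eta ,
$$
and this point is not in $w(c)$.
\end{proof}

Notice that $(*)$ has $19+l$ variables, and that Post's problem is undecidable
for $l=7$~\cite{MS}. Thus the word problem is undecidable already for the free
algebra on $26$ generators in the variety defined by $\Ax$.

\subsection{Models on Semialgebraic Sets}

In~\cite{KKS}, a comparison of complexity bounds separates regular languages
from arbitrary ones. The same comparison applies to convex sets.

\begin{corollary}
Some sequent in the language of $\imp,\wedge$ is true whenever its variables are
interpreted by semialgebraic convex subsets of $\RR^{13}$, but does not belong
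to $\Th(\Conv_{13})$.
\end{corollary}

\begin{proof}
Assign to each variable of a sequent a first-order formula of the real field,
with parameters. The statement that for some values of the parameters these
formulae define convex sets falsifying the sequent is a first-order sentence. By
Tarski's theorem its truth is decidable. So the set of sequents in the language
of $\imp,\wedge$ which are true on semialgebraic convex sets is in $\Pi^0_1$. It
contains the corresponding fragment of $\Th(\Conv_{13})$, which is
$\Sigma^0_1$-hard by Theorem~\ref{Th:undec}. Hence the inclusion is strict.
\end{proof}

\section{Decidability with $x^n \le x^m \vee \One$ for $n>m$}\label{S:dec}

If the two exponents are exchanged, the axiom extrapolates instead of averaging,
and the outcome is reversed. Throughout this section $n>m\ge 1$.

\begin{theorem}\label{Th:dec}
The consequence problem for $\ILL$ extended by $x^n \le x^m \vee \One$ is
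decidable.
\end{theorem}

Substituting $x_1 \vee \ldots \vee x_n$ for $x$ shows that the axiom is
equivalent to the rule
\begin{equation}\label{extra}
\infer{\Gamma,\Delta_1,\ldots,\Delta_n \vdash C}
{\Gamma \vdash C &
\Gamma,\Delta_{i_1},\ldots,\Delta_{i_m} \vdash C \ \
\mbox{for all } i_1,\ldots,i_m \in \{1,\ldots,n\}}
\end{equation}
We first describe the sets of vectors which are stable under this rule, and then
extract an algorithm.

\subsection{Semilinearity of Closed Sets}

\begin{definition}
A set $D \subseteq \NN^k$ is {\em closed} if, for all
$a,\delta_1,\ldots,\delta_n \in \NN^k$, it contains $a+\delta_1+\ldots+\delta_n$
whenever it contains $a$ and all the vectors
$a+\delta_{i_1}+\ldots+\delta_{i_m}$.
\end{definition}

A {\em linear} set has the form $a+\langle X \rangle$, where
$\langle X \rangle$ is the monoid generated by a finite set
$X \subseteq \NN^k$. A {\em semilinear} set is a finite union of linear ones.

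\begin{theorem}\label{Th:semilin}
Every closed set is semilinear.
\end{theorem}

For $m=1$, closed sets are the slices of Eilenberg and
Sch\"utzenberger~\cite{ES}, and the theorem is theirs. For $m>1$ there is a new
difficulty: the rule applies only to pairs of points which are congruent modulo
$m$, or to patterns that a sparse set need not contain. We produce such patterns
by iterated extrapolation (cf.~\cite{Pinch} for iterated extrapolation on the
real line).

Fix a closed set $D$ and put $\lambda=n/m>1$. Inequalities and congruences
between vectors are understood coordinatewise.

\begin{lemma}\label{Lm:basic}
\begin{enumerate}
\item[\rm (a)] If $a,b \in D$, $a \le b$, and $a \equiv b \pmod m$, then
$a \star b = (1-\lambda)a+\lambda b$ belongs to $D$, and
$b \le a \star b \le \lambda b$.
\item[\rm (b)] Let $X \subseteq \NN^k$. If $D$ contains $a+x_1+\ldots+x_t$ for
all $0 \le t \le m$ and all $x_i \in X$, then $a+\langle X\rangle \subseteq D$.
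\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take all $\delta_i$ equal to $(b-a)/m$. The bounds follow from
$0 \le a \le b$. For (b), we prove $a+x_1+\ldots+x_t \in D$ by induction on
$t>m$. Apply the definition at the point $a+x_1+\ldots+x_{t-m-1}$, with
$\delta_1,\ldots,\delta_{m+1}$ being the remaining summands and the other
$\delta_i$ being zero. Each premise has fewer than $t$ summands from $X$.
\end{proof}

For a word $\sigma \in \{0,1\}^h$ with $j$ zeros, define its {\em weight} as
$\theta_\sigma = (1-\lambda)^j\lambda^{h-j}$. Weights are non-zero, belong to
$m^{-h}\ZZ$, and sum to $1$. Words are ordered lexicographically.

\begin{lemma}\label{Lm:tree}
Let points $z_\sigma \in D$, for $\sigma \in \{0,1\}^h$, be pairwise congruent
modulo $m^h$, and let $z_\sigma \ge \lambda^h z_\tau$ whenever $\tau<\sigma$.
Then $\sum_\sigma \theta_\sigma z_\sigma$ belongs to $D$ and is at least
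$z_{1\ldots1}$.
\end{lemma}

\begin{proof}
Put the $z_\sigma$ at the leaves of the complete binary tree of height $h$.
Label an inner node by $a \star b$, where $a$ and $b$ label its left and right
child. We claim that the label of a node of height $g$ belongs to $D$, is
congruent to the leaves modulo $m^{h-g}$, and lies between $z_\sigma$ and
$\lambda^gz_\sigma$, where $\sigma$ is the last leaf below the node. Assume this
for the two children, whose last leaves are $\tau<\sigma$. Then
$a \le \lambda^{g-1}z_\tau \le z_\sigma \le b$, and $m^{h-g+1}$ divides $b-a$.
So Lemma~\ref{Lm:basic}(a) applies, and $a \star b = a+\lambda(b-a)$ is
congruent to $a$ modulo $m^{h-g}$. The claim follows, and the label of the root
is $\sum_\sigma\theta_\sigma z_\sigma$.
\end{proof}

\begin{lemma}\label{Lm:seq}
For every sequence $d_1,d_2,\ldots$ in $D$, some linear subset of $D$ contains
$d_j$ for infinitely many $j$.
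\end{lemma}

\begin{proof}
Passing to a subsequence, we make each coordinate either constant or strictly
increasing. Fixing the constant coordinates and deleting them turns $D$ into
another closed set. If no coordinates remain, a singleton does the job. So we
assume that all coordinates strictly increase. By a diagonal argument, we may
also assume that $d_j$ is eventually constant modulo every $M \ge 1$. Finally,
after dropping finitely many terms, all tails of the sequence have the same
affine hull. Let $V \ne \{0\}$ be its space of directions, and let
$\Lambda = V \cap \ZZ^k$.

Call a point $z$ {\em $M$-close} if $z-d_j \in M\Lambda$ for all large $j$. All
sufficiently late terms of the sequence are $M$-close, and any two $M$-close
points are congruent modulo $M$. Moreover,
\begin{itemize}
\item[$(\dagger)$] an affine combination of $m^gM$-close points with
coefficients in $m^{-g}\ZZ$ is $M$-close.
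\end{itemize}

{\bf Step 1.} {\em There are $q_1,\ldots,q_t \in \NN^k$, spanning $V$, with the
following property: for all $i$ and $M$ there exist $M$-close points $u$, as
large as desired in all coordinates, such that $u+\NN q_i \subseteq D$.}

Let $h=nm+1$, and let $b \le b'$ be two distinct $m^{h+1}$-close terms of the
sequence. The differences $b'-b$ of such pairs span $V$. So it is enough to find
a positive multiple $q$ of $b'-b$ with the required property.

Put $r=n-m$ and $\omega = n^{h-2}r/m^h$. There are $h \ge rm$ words in
$\{0,1\}^h$ with exactly one zero, and each has weight $-n\omega$. There are
$\binom{h}{2} \ge nm$ words with exactly two zeros, and each has weight
$r\omega$. Choose a set $S_1$ of $rm$ words of the first kind and a set $S_2$ of
$nm$ words of the second kind. The total weight of $S_1 \cup S_2$ is zero.

Given $M$, choose $m^{h+1}M$-close terms $c_\sigma \ge b'$ of the sequence so
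that $c_\sigma \ge \lambda^{h+1}c_\tau$ for $\tau<\sigma$. They may be taken
arbitrarily large. Put $z_\sigma = b \star c_\sigma$ for
$\sigma \in S_1 \cup S_2$, and $z_\sigma=c_\sigma$ for the other words. These
points belong to $D$ and satisfy $c_\sigma \le z_\sigma \le \lambda c_\sigma$.
By $(\dagger)$ they are $m^h$-close. Lemma~\ref{Lm:tree} gives a point
$u=\sum_\sigma\theta_\sigma z_\sigma \in D$ with $u \ge c_{1\ldots1}$. The
coefficient of $b$ in $u$ vanishes. Thus $u$ is an affine combination of the
$c_\sigma$ alone, with coefficients in $m^{-h-1}\ZZ$, and so it is $M$-close.

Lemma~\ref{Lm:tree} applies equally if $b \star c_\sigma$ is replaced by
$b' \star c_\sigma$ for some words $\sigma \in S_1$. Each replacement adds to
$u$ the same vector
$$
q = n\omega(\lambda-1)(b'-b),
$$
which depends neither on $M$ nor on the $c_\sigma$. Since $S_1$ has at least $m$
elements, $D$ contains $u,u+q,\ldots,u+mq$. In particular, $q \in \NN^k$. By
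Lemma~\ref{Lm:basic}(b), $u+\NN q \subseteq D$.

{\bf Step 2.} We now use words of length $t$. Choose distinct
$\sigma_1,\ldots,\sigma_t \in \{0,1\}^t$ and put
$q'_i = m^t\theta_{\sigma_i}q_i$. This is a non-zero integer multiple of $q_i$.
Hence the group $L$ generated by the $q'_i$ has finite index in $\Lambda$. Fix
$M$ with $M\Lambda \subseteq L$. By Gordan's lemma,
$L \cap \NN^k=\langle X\rangle$ for a finite set $X$. Take a multiple $K$ of $M$
such that each sum of at most $m$ elements of $X$ can be written as
$\sum_i k_iq'_i$ with integers $|k_i| \le K$.

Going through the words in increasing order, we choose finite sets
$F_\sigma \subseteq D$ as follows. For $\sigma=\sigma_i$, let
$$
F_\sigma = \{u_i+(K+j)m^tq_i \mid j \in \ZZ,\ |j| \le K\},
$$
where $u_i$ is an $m^tM$-close point provided by Step~1 for $q_i$. For any other
word, let $F_\sigma$ consist of one $m^tM$-close term of the sequence. At each
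stage we take the new points to be at least $\lambda^t$ times all points chosen
earlier. All these points are $m^t$-close, so Lemma~\ref{Lm:tree} applies to any
selection $z_\sigma \in F_\sigma$.

Let $u$ be the point obtained by selecting $j=0$ in every $F_{\sigma_i}$. The
selected points are $m^tM$-close, because $M$ divides $K$. By $(\dagger)$, $u$
is $M$-close. Selecting $j=k_i$ in $F_{\sigma_i}$ instead shows that
$u+\sum_ik_iq'_i \in D$ whenever all $|k_i| \le K$. By the choice of $K$ and
Lemma~\ref{Lm:basic}(b), the linear set $u+\langle X\rangle$ is contained in
$D$. For all large $j$ we have $d_j-u \in M\Lambda \subseteq L$ and
$d_j-u \ge 0$, that is, $d_j \in u+\langle X\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:semilin}]
Suppose that $D$ is not semilinear. Enumerate its linear subsets as
$L_1,L_2,\ldots$, and choose $d_j \in D$ outside $L_1 \cup \ldots \cup L_j$.
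Then each $L_i$ contains $d_j$ for only finitely many $j$, which contradicts
Lemma~\ref{Lm:seq}.
\end{proof}

\subsection{The Decision Procedure}

We rely on three known facts. First, the extension of $\ILL$ by
rule~(\ref{extra}) admits cut elimination, as does any extension by a rule of
this linear form~\cite{GJ}. Second, axiomatic extensions of $\ILL$ have the
following local deduction theorem~\cite{GJKO}. For a finite set of sequents
$\Hyp$, let $E$ be the conjunction of $\One$ and the formulae
$(A_1 \cdots A_k) \imp B$, taken for all sequents $A_1,\ldots,A_k \vdash B$ in
$\Hyp$. Then $\Gamma \vdash C$ follows from $\Hyp$ if and only if it becomes
derivable after some number of copies of $E$ is added to the antecedent. Third,
semilinear sets are effectively definable in Presburger arithmetic, which is
decidable~\cite{GinsburgSpanier}. The search for semilinear invariants below is
in the style of Leroux~\cite{Leroux}.

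\begin{proof}[Proof of Theorem~\ref{Th:dec}]
The consequence relation is recursively enumerable, so it suffices to enumerate
its complement. Given $\Hyp$ and $\Gamma \vdash C$, let $\Phi$ be the finite set
of subformulae of $E$, $\Gamma$, and $C$. We identify multisets over $\Phi$ with
vectors in $\NN^\Phi$. A family of sets $D_A \subseteq \NN^\Phi$, for
$A \in \Phi$, is viewed as the set of sequents $\Pi \vdash A$ with
$\Pi \in D_A$. Call such a family a {\em certificate} if
\begin{itemize}
\item each $D_A$ is semilinear;
\item the family contains all axioms over $\Phi$, and is stable under all
instances over $\Phi$ of the rules other than cut, including~(\ref{extra});
\item for no $t \in \NN$ does $D_C$ contain $\Gamma$ extended by $t$ copies of
$E$.
\end{itemize}
For given semilinear sets, the last two conditions form a sentence of Presburger
arithmetic. Thus existence of a certificate is a recursively enumerable
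property.

Suppose that a certificate exists. A cut-free derivation of a sequent over
$\Phi$ involves only formulae from $\Phi$, so the certificate contains all
derivable sequents over $\Phi$. By the third condition and the local deduction
theorem, $\Gamma \vdash C$ does not follow from $\Hyp$.

Conversely, suppose that $\Gamma \vdash C$ does not follow from $\Hyp$. Let
$D_A$ be the set of all $\Pi \in \NN^\Phi$ such that $\Pi \vdash A$ is
derivable. This family satisfies the second and the third condition. Each $D_A$
is closed, by rule~(\ref{extra}), and hence semilinear by
Theorem~\ref{Th:semilin}. So the family is a certificate.
\end{proof}

Combining our results with those recalled in the Introduction, we get the
following classification.

\begin{corollary}\label{Cor:class}
Consider the system $\ILL+\Ax(n,J)$.
\begin{enumerate}
\item[\rm (a)] Its consequence problem is decidable if and only if $J$ is a
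singleton, or $J=\{0,m\}$ with $0<m<n$.
\item[\rm (b)] If $\max J>n$, then its derivability problem is decidable if and
only if $J$ is a singleton.
\end{enumerate}
\end{corollary}

\begin{proof}
Singletons are covered by~\cite{BvA,vanAlten}. For (a), sets with two positive
elements are covered by~\cite{GS}, and the sets $\{0,m\}$ by
Corollary~\ref{Cor:undec} and Theorem~\ref{Th:dec}. For (b), let $J$ have at
least two elements. If $\min J>n$, we use~\cite{GS}. Otherwise
$\min J<n<\max J$, and Corollary~\ref{Cor:undec} applies.
\end{proof}

\section{Concluding Remarks}

We have determined the status of all the axioms $x^n \le x^m \vee \One$ over the
commutative Lambek calculus with additives. For $n<m$ the axiom takes averages.
This is enough to reuse a program arbitrarily often, yet it does not disturb a
computation which is controlled by a linear inequality
(Section~\ref{S:undec}). For $n>m$ the axiom extrapolates, and it forces the
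sets of derivable antecedents to be semilinear (Section~\ref{S:dec}).

Compared with~\cite{GS,GGRS}, the following points are new.
\begin{itemize}
\item The consequence problem is now classified for all structural axioms
$\Ax(n,J)$ in one variable.
\item Derivability is undecidable for every non-trivial structural axiom which
is true in $\ZZ$. Besides $x \le x^2 \vee \One$, this includes axioms like
$x^2 \le x \vee x^3$, whose consequence problem was already known to be
undecidable.
\item Undecidability holds in the language of $\imp,\wedge$, and for all logics
up to the theory of convex sets in $\RR^{13}$.
\end{itemize}

Our arguments leave several questions unanswered.
\begin{itemize}
\item The procedure of Theorem~\ref{Th:dec} comes with no complexity bound. What
is the complexity of consequence for $x^2 \le x \vee \One$?
\item Can Corollary~\ref{Cor:class}(a) be extended to a classification of
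structural axioms in several variables?
\item What is the least $d$ for which $\Th(\Conv_d)$ is undecidable, and is
$\Th(\Conv_{13})$ recursively enumerable?
\end{itemize}

\end{document}
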